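\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\osc}{\operatorname{osc}}

\title{Uniqueness and attractivity of random traveling waves\\ in monostable cooperative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study monostable cooperative systems
$$u_t=Du_{xx}+f(\theta_t\om,u),\qquad u\in[0,1]^m,$$
driven by an arbitrary ergodic flow $\theta_t$. We prove that a random traveling wave is uniquely determined by its mean speed. There is a wave of minimal speed $c^*$, and if $0$ is linearly unstable there is one for every $c\ge c^*$. In that case all front-like solutions, and all solutions in $\R^N$ with nonzero compactly supported data, spread at the speed $c^*$ and converge in shape to the minimal wave along a set of times of density one. We assume no KPP condition and no mixing, and we need not know whether the front is pulled or pushed. The zero number principle, on which the scalar theory rests, is false for systems. We prove that an asymptotic form of it holds almost surely for any two stationary fronts with the same mean speed.
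\end{abstract}

\section{Introduction and statements of the main results}

The subject of this paper is the random reaction-diffusion system
\begin{equation}\label{main}
u_t=Du_{xx}+f(\theta_t\om,u),\quad x\in\R,
\end{equation}
and its analogue in higher dimensions,
\begin{equation}\label{mainN}
u_t=D\Delta u+f(\theta_t\om,u),\quad x\in\R^N.
\end{equation}
Here $u=(u_1,\dots,u_m)$, $D={\rm diag}(d_1,\dots,d_m)$ with $d_i>0$, and $\theta_t$ is an ergodic flow on a probability space $(\Omega,\PP)$. The states $0$ and $\one=(1,\dots,1)$ are equilibria. Such systems describe the spread of a structured population or an epidemic in a fluctuating environment.

For $u_t=u_{xx}+u(1-u)$, the theory begun by Fisher \cite{Fi} and by Kolmogorov, Petrovsky and Piskunov \cite{KPP} has three parts. There is exactly one wave of each speed $c\ge2$, a step function spreads at the speed $2$, and its shape converges to that of the slowest wave. For the random equation
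\begin{equation}\label{rkpp}
u_t=u_{xx}+a(\theta_t\om)u(1-u),
\end{equation}
Salako and Shen \cite{SS1} proved that take-over occurs at the speed $2\sqrt{\hat a}$, where $\hat a$ is the mean of $a$. Their proof bounds the width of the front by the zero number principle \cite{An} and then applies the subadditive ergodic theorem. Random and generalized waves of KPP equations were constructed in \cite{NR,SS2}, and the stability of supercritical ones was studied in \cite{SS2,Sh17}. The zero number also yields critical waves for general scalar equations \cite{Na,Sh04}.

For cooperative systems in homogeneous or periodic media, spreading speeds and waves are provided by \cite{FYZ,LWL,LZ,VVV}, and results on uniqueness and stability can be found in \cite{DLX,VVV}. For more general media, see \cite{BLSW} on spreading speed intervals and \cite{CG,VT} on transition fronts. We know of no uniqueness or convergence theorem for the minimal wave of a general monostable system in a random medium. The obstacle is that both scalar tools are missing. Systems have no zero number principle, and without a KPP condition the linearization at $0$ does not control the front. Our aim is to establish all three parts of the classical theory in this setting.

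We assume that $\Omega$ is a compact metric space and that the flow is continuous. The function $f$ is defined for $u$ in a closed cube containing $[0,1]^m$ in its interior, and $f(\om,0)=f(\om,\one)=0$. The functions $f,f_u,f_{uu}$ are continuous, and along orbits they are H\"older continuous in $(t,u)$, uniformly in $\om$. For a stationary nonlinearity with such uniform bounds, compactness is achieved by passing to the hull. Vector inequalities are componentwise, $|u|=\max_i|u_i|$, and solutions always take values in $[0,1]^m$. The following hypotheses are in force throughout.

\medskip\noindent{\bf (H1)} {\it The system is cooperative and irreducible: there is a strongly connected directed graph $\mathcal E$ on $\{1,\dots,m\}$ such that $\partial_jf_i\ge\kappa>0$ for $(i,j)\in\mathcal E$, and $\partial_jf_i\equiv0$ for all other $i\ne j$.}

\medskip\noindent{\bf (H2)} {\it The system is monostable: for each $\delta>0$ there is $T$ such that, for all $\om$, every solution of $v'=f(\theta_t\om,v)$ with $|v(0)|\ge\delta$ satisfies $|\one-v(t)|\le\delta$ for $t\ge T$.}

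\medskip\noindent{\bf (H3)} {\it The top Lyapunov exponent of $z'=f_u(\theta_t\om,\one)z$ is negative.}

\medskip
Let $\Lambda(\la)$ be the top Lyapunov exponent of
\begin{equation}\label{lin}
z'=\big(\la^2D+f_u(\theta_t\om,0)\big)z .
\end{equation}
The next hypothesis is used only where it is stated.

\medskip\noindent{\bf (H4)} $\Lambda(0)>0$.

\begin{defin}
A {\it front} for $\om$ is a solution $U$ of \eqref{main}, defined for all $t\in\R$ and nonincreasing in $x$, with $U(t,-\infty)=\one$ and $U(t,\infty)=0$. Its position $X_U(t)$ is defined by $U_1(t,X_U(t))=\frac12$. A {\it random traveling wave} is a measurable function $\Phi(x,\om)$ such that, for a.e.\ $\om$, some front $U$ for $\om$ satisfies
$$U(t,x)=\Phi(x-X_U(t),\theta_t\om)\quad\text{for all }t,x.$$
It has {\it mean speed} $c$ if $X_U(t)/t\to c$ almost surely as $t\to\infty$.
\end{defin}

The definition fixes the translation, since $\Phi_1(0,\om)=\frac12$. Our central result is uniqueness.

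\begin{tm}\label{T1}
For each $c\in\R$, system \eqref{main} has at most one random traveling wave of mean speed $c$, up to a null set of $\om$.
\end{tm}

The second theorem identifies the speeds that occur.

\begin{tm}\label{T2}
\begin{itemize}
\item[(i)] There is $c^*\in\R$ such that \eqref{main} has a random traveling wave $\Phi^*$ of mean speed $c^*$ and none of smaller mean speed.
\item[(ii)] If {\bf (H4)} holds, then $c^*\ge\inf_{\la>0}\Lambda(\la)/\la>0$, and there is exactly one random traveling wave of each mean speed $c\ge c^*$.
\end{itemize}
\end{tm}

We call a measurable $u_0:\R\to[0,1]^m$ {\it front-like} if it vanishes for large $x$ and one of its components has a positive lower limit at $-\infty$.

\begin{tm}\label{T3}
There is $\Omega_0\subset\Omega$ with $\PP(\Omega_0)=1$ such that the following hold for every $\om\in\Omega_0$ and every solution $u$ of \eqref{main} with front-like initial function $u_0$.
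\begin{itemize}
\item[(i)] For every $\ep>0$,
$$\lim_{t\to\infty}\sup_{x\le(c^*-\ep)t}|\one-u(t,x)|=\lim_{t\to\infty}\sup_{x\ge(c^*+\ep)t}|u(t,x)|=0 .$$
\item[(ii)] Let $X(t)=\sup\{x: u_1(t,x)>\frac12\}$. If $u_0$ is nonincreasing, or if $c^*>0$, then
\begin{equation}\label{conv}
\lim_{T\to\infty}\frac1T\int^T\sup_{x\in\R}\big|u(t,x)-\Phi^*(x-X(t),\theta_t\om)\big|\,dt=0 .
\end{equation}
\end{itemize}
\end{tm}

Here and below, $\int^T$ starts at a fixed large time. Property \eqref{conv} is equivalent to uniform convergence along a set of times of density one.

\begin{tm}\label{T4}
Let $\om\in\Omega_0$, and let $u$ solve \eqref{mainN} with a compactly supported initial function. Suppose that $u(t,\cdot)\to\one$ locally uniformly. Under {\bf (H4)} this holds unless $u\equiv0$. Then, for every $\ep>0$,
$$\lim_{t\to\infty}\sup_{|x|\le(c^*-\ep)t}|\one-u(t,x)|=\lim_{t\to\infty}\sup_{|x|\ge(c^*+\ep)t}|u(t,x)|=0 ,$$
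where $|x|$ is the Euclidean norm. Moreover, for every unit vector $e$, with $X(t,e)=\sup\{r:u_1(t,re)>\frac12\}$,
$$\lim_{T\to\infty}\frac1T\int^T\sup_{r\ge0}\big|u(t,re)-\Phi^*(r-X(t,e),\theta_t\om)\big|\,dt=0 .$$
\end{tm}

Three comments are in order.

First, periodic and almost periodic media are special cases, and the diffusion rates are arbitrary. An example is
$$f_i=\sum_{j\ne i}k_{ij}(\om)(u_j-u_i)+a_i(\om)g_i(u_i),$$
with $k_{ij},a_i>0$ and smooth $g_i$ that are positive on $(0,1)$ and satisfy $g_i(0)=g_i(1)=0>g_i'(1)$. The $g_i$ may have a weak Allee effect or be degenerate at $0$. If {\bf (H4)} holds and $f(\om,u)\le f_u(\om,0)u$, comparison with exponentials gives $c^*=\inf_{\la>0}\Lambda(\la)/\la$. For \eqref{rkpp} this is the speed $2\sqrt{\hat a}$ of \cite{SS1}.

Second, the new tool is Theorem \ref{sturm}, which replaces the zero number principle. The local displacement between two fronts is a martingale along a diffusion run backward in time. It follows that the regions where one front is ahead of the other become wide in the distant past. If three such regions alternated, stationarity would produce more wide regions than there is room for. This counting idea comes from the work of Burton and Keane \cite{BK} on percolation and its use for geodesics in \cite{LN}. We also adapt Hamilton's gradient estimate \cite{Ha}, the supersolutions of Fife and McLeod \cite{FM}, the reflection argument of Jones \cite{Jo}, and the exponential subsolutions used in \cite{NR,SS1}.

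Third, the results have limits. We do not prove convergence in shape along all times. In contrast with \cite{SS1}, the coefficients are bounded. Our waves are monotone by definition and, in contrast with \cite{SS2}, their limits at $\pm\infty$ are not required to be uniform in $t$. Hypothesis {\bf (H1)} excludes couplings that vanish at an equilibrium, such as Lotka--Volterra competition.

Section 2 contains deterministic estimates. Section 3 proves the asymptotic zero number property, and Section 4 derives Theorem \ref{T1} from it. Theorems \ref{T2}(i), \ref{T3} and \ref{T4} are proved in Section 5, and Theorem \ref{T2}(ii) in Section 6.

\section{Preliminary lemmas}

The estimates of this section hold for every $\om$. Constants denoted by $C$ do not depend on $\om$ or on the solutions considered. A matrix is {\it admissible} if it lies in the convex hull of the values of $f_u$. A positive vector $v$ is {\it balanced} if $|v|\le Cv_i$ for all $i$. By {\bf (H1)}, the comparison principle and the strong maximum principle hold. By Schauder estimates, the $x$-derivatives of entire solutions are uniformly bounded up to order four.

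\begin{lem}\label{ode}
Let $M(t)$, $t\in\R$, be continuous and admissible. Then $z'=Mz$ has a positive entire solution $z$, which is balanced and unique up to a factor. There is $\alpha>0$, independent of $M$, such that if $w'=Mw+g$ and $y_i=w_i/z_i$, then for $s\le t$
\begin{align}
\osc y(t)&\le Ce^{-2\alpha(t-s)}|y(s)|+C\int_s^te^{-2\alpha(t-r)}\frac{|g(r)|}{|z(r)|}\,dr,\label{osc}\\
\min_iy_i(t)&\ge\min_iy_i(s)-C\int_s^t\frac{|g(r)|}{|z(r)|}\,dr,\label{min}
\end{align}
where $\osc y=\max_iy_i-\min_iy_i$.
\end{lem}

\begin{proof}
By {\bf (H1)}, the entries of the propagator over a unit of time lie in $[1/C,C]$. A normalized limit of positive solutions started at time $-n$ gives $z$. In the variables $y$ the propagators are stochastic matrices. Over a unit of time their entries are bounded below, so they contract $\osc$ by a fixed factor. Variation of constants gives \eqref{osc} and \eqref{min}. If $w$ is a second positive entire solution of $z'=Mz$, then $y$ is balanced and $\min y$ is nondecreasing. So $y$ is bounded as $t\to-\infty$, and it is constant by \eqref{osc}.
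\end{proof}

\begin{lem}\label{loc}
Let $M,z$ be as in Lemma \ref{ode}. Let $v$ be a balanced solution of $v_t=Dv_{xx}+\tilde M(t,x)v$, with $\tilde M$ admissible and $|\partial_xv_i|\le Cv_i$. If $|\tilde M(r,x')-M(r)|\le\beta(r)$ for $|x'-x|\le L$ and $s\le r\le t$, then
$$\frac{|v(s,x)|}{|z(s)|}\le C_L\frac{|v(t,x)|}{|z(t)|}\exp\Big(C\int_s^t(\beta+L^{-2})\Big),$$
with $C$ independent of $L$.
\end{lem}

\begin{proof}
The function $\cos\big(\frac{\pi(x'-x)}{2L}\big)z(r)\exp\big(-C\int_s^r(\beta+L^{-2})\big)$ is a subsolution on $|x'-x|<L$. Multiplied by $|v(s,x)|/(C_L|z(s)|)$, it lies below $v$ at time $s$.
\end{proof}

\begin{lem}\label{grow}
For $0<\delta\le\frac14$ there are $T,R$ with the following property. If $u$ solves \eqref{mainN} and $u_i(s,\cdot)\ge\delta$ on $B_R(x)$ for some $i$, then $u(t,x)\ge(1-\delta)\one$ for $s+T\le t\le s+2T$.
\end{lem}

\begin{proof}
Apply {\bf (H2)} with $\delta/2$. As $R\to\infty$, the solution with datum $\delta e_i1_{B_R(x)}$ converges at $x$ to the spatially constant solution with datum $\delta e_i$, uniformly in $\om$ and on bounded time intervals.
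\end{proof}

Let $T_0,R_0$ correspond to $\delta=\frac14$. For any front, Lemma \ref{grow} gives
\begin{gather}
X_U(t+s)\ge X_U(t)-R_0\quad\text{for }T_0\le s\le2T_0,\label{back}\\
|\one-U(t,x)|\le\delta\ \text{ for }x\le X_U(t-T)-R,\qquad |U(t,x)|\le\delta\ \text{ for }x\ge X_U(t+T)+R.\label{width}
\end{gather}

\begin{lem}\label{grad}
There is $C_0$ such that, for every front $U$, each of the functions $v=-U_x$, $v=U$ and $v=\one-U$ is balanced and satisfies $|\partial_xv_i|\le C_0v_i$.
\end{lem}

\begin{proof}
Let $q=-U_x$, $p=q_x$ and $\mathcal P=\partial_t-D\partial_x^2-f_u(\theta_t\om,U)$. Then $\mathcal Pq=0$ and $0<q_i\le B$ for a constant $B$. Put $\Sigma_i=\sum_{j:(i,j)\in\mathcal E}q_j^2$. Functions of $q$ are taken componentwise. Using $2q_iq_j-q_j^2\le2q_i^2-q_j^2/2$ and $y(1-\ln y)\le1$, we find
\begin{gather*}
|(\mathcal Pp)_i|\le C(q_i^2+\Sigma_i),\qquad
(\mathcal P(q^2))_i\le-2d_ip_i^2+Cq_i^2-\tfrac\kappa2\Sigma_i,\\
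\big(\mathcal P(q\ln(q/B))\big)_i\le-d_ip_i^2/q_i+Cq_i .
\end{gather*}
Let $d=\min d_i$. For $\ep>0$ and $t>t_0$, set
$$\Psi=\pm p+Aq^2+\ep q\ln(q/B)-(AB+b(t))q,\qquad b(t)=b_0+\frac2{\ep d(t-t_0)} .$$
Choose $A$ so large that the terms $\Sigma_i$ are absorbed. Where $\Psi_i>0$ we have $|p_i|\ge bq_i$, and therefore
$$(\mathcal P\Psi)_i\le\big(C(1+A)-2Adb^2\big)q_i^2+\big(\ep(C-db^2)-b'\big)q_i\le0 ,$$
if $b_0$ is large, independently of $\ep$. Since $p_i^2\le2q_i\|q_{xx}\|_\infty$, we have $\Psi_i\le C/b(t)$, which tends to $0$ as $t\downarrow t_0$. The maximum principle gives $\Psi\le0$. Letting $t_0\to-\infty$ and then $\ep\to0$, we obtain $|p_i|\le Cq_i$.

By this bound and comparison with exponentials, $|q(t,x)|\le C|q(t-1,x)|$. By the same bound, Duhamel's formula and irreducibility, $q_i(t,x)\ge|q(t-1,x)|/C$. Hence $q$ is balanced. Integrating over $(x,\infty)$ and $(-\infty,x)$ gives the claims for $U$ and $\one-U$.
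\end{proof}

The next lemma says that, at a given point, two fronts are either ordered or close in comparison with their slopes.

\begin{lem}\label{order}
Let $U,V$ be fronts for the same $\om$, and put $w=V-U$ and $Q=-U_x-V_x$. If $\min_iw_i(t,x)\le0\le\max_iw_i(t,x)$, then $|w(t,x)|\le C|Q(t,x)|$.
\end{lem}

\begin{proof}
Fix $x$ and omit it from the notation. By Lemma \ref{grad},
$$w'=M(r)w+O(|Q|),\qquad M(r)=\int_0^1f_u(\theta_r\om,U+\sigma w)\,d\sigma .$$
Let $z,y$ be as in Lemma \ref{ode}, and put $G=|Q|/|z|$. We choose constants $L$ large, then $\delta\le\frac14$ small, and then $\delta'$ small. Let $s\in[-\infty,t]$ be the last time in $(-\infty,t]$ at which
$$\text{(a)}\ \ |Q|\ge\delta',\qquad\text{or}\qquad\text{(b)}\ \ w\ge\tfrac12\one\ \text{ or }\ w\le-\tfrac12\one ,$$
with $s=-\infty$ if there is no such time.

On $(s,t]$, both $U$ and $V$ solve $v'=f(\theta_r\om,v)$ up to an error $C\delta'$. Let $T$ be given by {\bf (H2)} for $\delta/2$. If $|U(r)|\ge\delta$, then Gronwall's inequality gives $|\one-U|\le\delta$ on $[r+T,r+2T]\cap(s,t]$, and by iteration on $[r+T,t]$. So $U$ is $\delta$-close to $0$ on an initial interval and $\delta$-close to $\one$ on a final interval, either of which may be empty, and the remaining interval has length at most $T$. The same holds for $V$. Since (b) fails, $U$ and $V$ are $\delta$-close to the same equilibrium outside a set of times of measure at most $2T$.

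Apply Lemma \ref{loc} to $-U_x$ and $-V_x$, with $\beta=C|w|+C_L|Q|$. With our choice of constants this gives
\begin{equation}\label{G}
G(r)\le Ce^{\alpha(t-r)}G(t)\quad\text{for finite }r\in[s,t].
\end{equation}
So the integral in \eqref{osc} is at most $CG(t)$. We now estimate the first term of \eqref{osc}.

In case (a), $|y(s)|\le CG(s)$. In case (b), \eqref{min} for $\pm w$ and the hypothesis on $w(t)$ give $|y(s)|\le C\min_i|y_i(s)|\le C\int_s^tG$. In both cases \eqref{G} shows that the first term is at most $CG(t)$.

If $s=-\infty$, then $U$ and $V$ are $\delta$-close to the same equilibrium at all early times. Lemma \ref{loc}, applied to $U,V$ or to $\one-U,\one-V$, gives $|y(r)|=O(e^{\alpha|r|})$ as $r\to-\infty$. The first term then vanishes in the limit.

In every case $\osc y(t)\le CG(t)$. The hypothesis gives $|y(t)|\le\osc y(t)$, which finishes the proof.
\end{proof}

\section{An asymptotic zero number property}

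Here we compare two fronts $U,V$ for the same $\om$. Their {\it displacement} $h=(h_1,\dots,h_m)$ is defined by
$$V_i(t,x+h_i(t,x))=U_i(t,x-h_i(t,x)).$$
Thus $h_i(t,x)>\ell$ if and only if $V_i(t,x+\ell)>U_i(t,x-\ell)$. Exchanging $U$ and $V$ changes the sign of $h$.

\begin{lem}\label{heq}
We have $|h_i-h_j|+|\partial_th_i|+|\partial_xh_i|+|\partial_x^2h_i|\le C$ and
\begin{equation}\label{h}
\partial_th_i=a_i\partial_x^2h_i+b_i\partial_xh_i+\sum_{j:(i,j)\in\mathcal E}r_{ij}(h_j-h_i),
\end{equation}
with continuous coefficients satisfying $1/C\le a_i,r_{ij}\le C$ and $|b_i|\le C$.
\end{lem}

\begin{proof}
Let $F(t,x,\ell)=V(t,x+\ell)-U(t,x-\ell)$ and $Q=-F_\ell>0$. Then $F_j(\ell)=\int_\ell^{h_j}Q_j$. For $\ell$ in the interval $J=[\min h_i,\max h_i]$, Lemma \ref{order} applies to the translated fronts. Since $Q$ is balanced, it gives
$$\int_J|Q|\le C|F(\ell)|\le C|Q(\ell)| .$$
Choosing $\ell$ to minimize $|Q|$ on $J$, we get $|J|\le C$.

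Now differentiate $F_i(t,x,h_i)=0$, and use $F_{\ell\ell}=F_{xx}$. With $h'=\partial_xh_i$, we obtain $|h'|\le1$ and
$$Q_i\partial_x^2h_i=(1+h'^2)(F_i)_{xx}+2h'(F_i)_{x\ell},\qquad
Q_i\partial_th_i=d_i(F_i)_{xx}+\sum_{j\ne i}M_{ij}\int_{h_i}^{h_j}Q_j ,$$
with $M$ admissible. By Lemma \ref{grad}, $(F_i)_{xx}$ and $(F_i)_{x\ell}$ are $O(Q_i)$, and on $J$ each $Q_j$ is comparable to $Q_i(h_i)$. Eliminating $(F_i)_{xx}$ gives the lemma.
\end{proof}

A {\it ray} is a continuous curve $\gamma:(-\infty,t_0]\to\R$ with $\limsup_{t\to-\infty}|\gamma(t)/t|<C_*$. The constant $C_*$ is fixed in the next proof. We call $\gamma$ an {\it upper ray of level $\ell$} if, for each $R$ and all sufficiently early $t$,
\begin{equation}\label{deep}
h_i(t,x)>\ell\quad\text{for all $i$ and all $x$ with }|x-\gamma(t)|\le R .
\end{equation}
The ray is {\it $R$-deep at time $t$} when \eqref{deep} holds. {\it Lower rays} are defined in the same way with $h_i<\ell$.

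\begin{lem}\label{ray}
If $h_i(t_0,x_0)>\ell$ for some $i$, then there is an upper ray of level $\ell$ with $\gamma(t_0)=x_0$, along the whole of which $\max_jh_j>\ell$. The symmetric statement holds for lower rays.
\end{lem}

\begin{proof}
Fix $\ell'$ with $\ell<\ell'<h_i(t_0,x_0)$. Let $(Y_s,I_s)$ be the switching diffusion started at $(x_0,i)$ whose generator at time $s$ is the right side of \eqref{h} at $t=t_0-s$. By It\^o's formula,
$$\mathcal M_s=h_{I_s}(t_0-s,Y_s)-\ell'$$
is a martingale with jumps bounded by $C$. We use two facts, valid for every starting point.

(a) There is $C_1$ such that $\limsup|Y_s|/s\le C_1$ almost surely, and such that $|Y_s-Y_0|\le C_1(1+s)$ for all $s$ with probability greater than $5/6$. This holds because the coefficients are bounded.

(b) Almost surely on the event that $\mathcal M$ has a finite limit, the oscillation of $h_j(t_0-s,x)$ over all $j$ and $|x-Y_s|\le R$ tends to $0$, for every $R$. To see this, fix $\rho>0$. By the support theorem \cite[Section I.8]{Ba} and the bounds on $r_{ij}$, after time $\rho$ the process has any prescribed type and is within $\rho$ of any prescribed point at distance at most $R$, with probability at least $p(R,\rho)>0$. Since $h$ is Lipschitz, whenever the oscillation is at least $\ep$, the martingale moves by $\ep/4$ in the next $\rho$ units of time with conditional probability at least $p$, provided $\rho$ is small. The conditional Borel--Cantelli lemma gives (b).

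We build $\gamma$ by joining sample paths, restarting the process at the end of each. Take a large number $B>\mathcal M_0$. The first stage lasts until $\mathcal M$ leaves $(0,B)$. A later stage starts from a value $\mu\ge B$ and lasts until $\mathcal M$ leaves $(\mu/2,2\mu)$.

Suppose a stage lasts forever with positive probability. On that event $\mathcal M$ almost surely converges to a limit in $[0,\infty)$. Choose such a sample path with the almost sure properties in (a) and (b). This completes an upper ray of level $\ell$.

Otherwise, optional stopping shows that the exit is through the upper end with positive probability in the first stage, and with probability at least $1/6$ in later stages. Choose such a path. In later stages we can also require $|Y_s-Y_0|\le C_1(1+s)$. As $h$ is Lipschitz and $B$ is large, such a stage lasts at least one unit of time.

If there are infinitely many stages, the resulting curve has asymptotic speed at most $2C_1$, and $\mathcal M\to\infty$ along it. By Lemma \ref{heq} it is an upper ray. In both cases $\mathcal M>0$ throughout, and we may take $C_*=3C_1$.
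\end{proof}

Now we bring in stationarity. Let $\mathcal F$ be the set of pairs $(\om,U)$ in which $U$ is a front for $\om$ and $X_U(0)=0$, with the topology of locally uniform convergence. It carries the flow
$$S_t(\om,U)=\big(\theta_t\om,\ U(t+\cdot,X_U(t)+\cdot)\big).$$
A {\it stationary front} is an $S_t$-invariant probability measure on $\mathcal F$ with marginal $\PP$. By \eqref{back} and Birkhoff's theorem for $S_{T_0}$, the ratio $X_U(t)/t$ almost surely has a limit in $(-\infty,\infty]$, the same for $t\to\infty$ and $t\to-\infty$. If this limit is a constant $c\in\R$, we call $c$ the mean speed. In that case $X_U(T_0)$ is integrable.

A {\it stationary pair} is an invariant probability measure on triples $(\om,U,V)$ whose two marginals are stationary fronts with the same mean speed $c$. Put
$$Z=\tfrac12(X_U+X_V),\qquad H=\tfrac12(X_V-X_U).$$
The flow $S_t$ replaces $h$ by $h(t+\cdot,Z(t)+\cdot)-H(t)$. The cocycle $H(nT_0)$ is integrable and has mean zero on almost every ergodic component. Atkinson's recurrence theorem \cite{At} therefore gives the following.

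\medskip\noindent{\bf (R)} {\it For each event $G$ and $\delta>0$, almost every point of $G$ has arbitrarily large positive and negative times $t$ at which $S_t$ returns it to $G$ and $|H(t)|<\delta$.}

\begin{tm}\label{sturm}
For a stationary pair, almost surely there are no $\ell\in\R$ and $\delta>0$ such that a lower ray of level $\ell-\delta$ lies, at all early times, between two upper rays of level $\ell+\delta$.
\end{tm}

\begin{proof}
An {\it $n$-comb of level $\ell$ at time $t_0$} is a sequence of curves
$$A_0<B_1<A_1<\dots<B_n<A_n\quad\text{on }(-\infty,t_0],$$
where the $A_j$ are upper rays of level $\ell$, the $B_j$ are lower rays of level $\ell$, and all are $0$-deep at every $t\le t_0$. It has {\it margin} $\delta$ if it is a comb for every level in $[\ell-\delta,\ell+\delta]$. It has {\it width} $K$ if all its rays satisfy
$$|\gamma(t)-Z(t_0)|\le K+C_*(t_0-t).$$
Events asserting the existence of combs are analytic sets, so they are measurable for the completed measure. Suppose that the theorem is false.

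\smallskip\noindent{\it Step 1: $3$-combs exist.}
By stationarity and countability there are $\ell,\delta,K$ such that, with positive probability, there is a $1$-comb at time $0$ of level $\ell$, margin $2\delta$ and width $K$. By {\bf (R)}, on this event there are almost surely $1$-combs of level $\ell$ and width $K$ at arbitrarily early times.

Given an $n$-comb of level $\ell$, take one of these times $t$ at which all its rays are $2K$-deep. The window $[Z(t)-K,Z(t)+K]$ contains points where $h>\ell$ and points where $h<\ell$, so none of the old rays meets it. The pattern upper, lower, upper is thus inserted into a gap of the old comb, or next to it. Discarding one upper ray leaves an $(n+1)$-comb at time $t$. Hence $3$-combs exist with positive probability.

By stationarity, there are new constants $K,\tau$ and $\beta>0$ such that, with probability $\beta$, there is a $3$-comb at time $0$ of width $K$ whose rays are $2K$-deep for all $t\le-\tau$. For any $R$ we can then choose $\tau_R$ such that the event $G_R$, that some such comb is also $R$-deep for all $t\le-\tau_R$, has probability at least $\beta/2$.

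\smallskip\noindent{\it Step 2: each comb adds a separated ray.}
A {\it fence of size $n$} is a sequence
$$B_1<A_1<B_2<\dots<A_{n-1}<B_n$$
of lower rays $B_j$ and upper rays $A_j$, each with its own level and $0$-deep from some time backward, in which the level of $A_j$ is at least those of $B_j$ and $B_{j+1}$. Neighbors cannot meet, so the order persists backward in time.

Go through the times $0,-\tau,\dots,-(k-1)\tau$ at which $S_t$ takes the sample into $G_R$, and let $n_k$ be their number. We claim that the rays of the corresponding combs contain a fence of size at least $n_k$.

The first comb contains a fence of size $3$. Suppose that a fence of size $n$ has been built, and let the next comb have level $\ell$ and time $t$. All old rays are $2K$-deep at time $t$. So the window $W=[Z(t)-K,Z(t)+K]$ contains no old upper ray of level $\ge\ell$ and no old lower ray of level $\le\ell$.

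Let $j$ be the number of lower rays of the fence with $B_i(t)\le Z(t)$. Remove those of $B_j,A_j,B_{j+1}$ that exist. Insert the three new lower rays and the two new upper rays between them. If $j\ge2$, we still need a separator between $B_{j-1}$ and the first new lower ray. At time $t$ we have $B_{j-1}<A_{j-1}<Z(t)$, and there are two cases.
\begin{itemize}
\item If $A_{j-1}$ has level $\ge\ell$, it lies to the left of $W$, and we keep it.
\item Otherwise $B_{j-1}$ has level $<\ell$ and lies to the left of $W$. We replace $A_{j-1}$ by the leftmost new upper ray.
\end{itemize}
The right side is treated in the same way. The new fence has size at least $n+1$, which proves the claim.

\smallskip\noindent{\it Step 3: counting.}
At time $-k\tau-\tau_R$ all rays of the fence are $R$-deep, so its lower rays are at distance at least $R$ from each other. They lie in $|x|\le(|c|+C_*)k\tau+o(k)$. Hence, almost surely,
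$$\limsup_{k\to\infty}\frac{n_k}k\le\frac{2(|c|+C_*)\tau}R .$$
But $n_k/k\le1$ has expectation at least $\beta/2$, and $\beta,\tau$ do not depend on $R$. This is impossible for large $R$.
\end{proof}

\section{Uniqueness of random traveling waves}

Theorem \ref{sturm} still allows two fronts to cross once. We exclude this by means of the stability of $\one$.

\begin{lem}\label{fm}
For almost every sample $(\om,U)$ of a stationary front of mean speed $c$, there is $K<\infty$ with the following property. If $0\le\ep\le1/K$ and a solution $u$ satisfies $u(0,x)\le U(0,x)+\ep1_{\{x\le-K\}}\one$, then
$$u(t,x)\le U(t,x-K\ep)+o(1)\one\quad\text{as }t\to\infty,\text{ uniformly in }x.$$
\end{lem}

\begin{proof}
By {\bf (H3)} there is $\mu>0$ such that the solution of $\psi'=(f_u(\theta_t\om,\one)+\mu)\psi$, $\psi(0)=\one$, satisfies $|\psi(t)|\le K_1e^{-2\mu t}$ for $t\ge0$. It is balanced. So we can choose a small $\delta\le\frac14$ such that $f_u(\theta_t\om,v)\psi\le\psi'$ whenever $|\one-v|\le\delta$.

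Let $\eta>0$ be small. By \eqref{width} there is $K_2\ge1$ such that, with $Y(t)=(c-\eta)t-K_2$ and for all $t\ge0$,
$$U(t,Y(t))\ge(1-\delta)\one,\qquad X_U(t)\le Y(t)+2\eta t+2K_2 .$$
Between $Y(t)$ and $X_U(t)$ the function $U_1$ drops by at least $\frac14$. If $2C_0\eta<\mu$, Lemma \ref{grad} therefore gives
$$-U_x\ge K_3^{-1}e^{-\mu t}\one\quad\text{on }[Y(t)-2,Y(t)].$$

Take a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Put
$$\bar u=U(t,x-\xi(t))+\ep\chi(x-Y(t))\psi(t),\qquad\xi(t)=\ep K_4(1-e^{-\mu t}).$$
Suppose that $\ep K_1\le\delta$ and $\ep K_4\le1$. Then
$$\bar u_t-D\bar u_{xx}-f(\theta_t\om,\bar u)\ge-\xi'U_x(t,x-\xi)-C\ep|\psi|1_{\{Y-1\le x\le Y\}}\one ,$$
which is nonnegative if $K_4$ is large. The comparison principle gives the lemma.
\end{proof}

\begin{prop}\label{uniq}
For every stationary pair, $U=V$ almost surely. Consequently there is at most one stationary front of each mean speed, and it is the law of a random traveling wave.
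\end{prop}

\begin{proof}
Suppose that $U\ne V$ with positive probability. On this event the values $h_i(t,x)$ at some time $t$ are not all equal. Lemma \ref{ray} then gives $\ell$, $\delta>0$, an upper ray $A$ of level $\ell+\delta$, and a lower ray $B$ of level $\ell-\delta$. Both are $0$-deep for $t\le t_1$, for some integer $t_1$, and they do not meet there. After exchanging $U$ and $V$ if necessary, $A<B$ with positive probability.

If $h_i(t_1,x)>\ell+\delta$ at some $x>B(t_1)$, Lemma \ref{ray} gives an upper ray from that point which cannot meet $B$. Theorem \ref{sturm} excludes this. By stationarity, with positive probability,
\begin{equation}\label{right}
\limsup_{x\to\infty}\max_ih_i(0,x)<\sup_{i,x}h_i(0,x).
\end{equation}
By {\bf (R)} for a countable base of open sets, almost every sample also has times $t_n\to\infty$ with $S_{t_n}(\om,U,V)\to(\om,U,V)$ and $H(t_n)\to0$. Fix a sample with these two properties for which Lemma \ref{fm} holds.

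For large $L$, the maximum $\ell_L=\max\{h_i(0,x):1\le i\le m,\ x\ge-L\}$ is attained, by \eqref{right}. Also $\ell_L\ge h_1(0,0)=0$. Thus $V(0,y+2\ell_L)\le U(0,y)$ for $y\ge-L$. Moreover
$$\ep_L:=\sup_{i,\ y\le-L}\big(V_i(0,y+2\ell_L)-U_i(0,y)\big)_+\le|\one-U(0,-L)|\longrightarrow0 .$$
For large $L$, Lemma \ref{fm} gives $V(t,y+2\ell_L)\le U(t,y-K\ep_L)+o(1)\one$. Passing to the limit along $t_n$, we obtain
$$V(t,y+2\ell_L)\le U(t,y-K\ep_L)\quad\text{for all }(t,y)\in\R^2 .$$
So $\ell^*:=\sup_{i,t,x}h_i(t,x)$ is finite, and $\ell^*-\ell_L\le K\ep_L/2$. On the other hand, $V(0,y+2\ell_L)\le U(0,y-2(\ell^*-\ell_L))$, whence
$$\ep_L\le2(\ell^*-\ell_L)\sup_{y\le-L}|U_x(0,y)| .$$
The supremum tends to $0$ as $L\to\infty$. Therefore $\ell^*=\ell_L$ for large $L$. The nonnegative function $U-V(\cdot,\cdot+2\ell^*)$ then vanishes in one component at some point at time $0$. By the strong maximum principle it vanishes identically, which contradicts \eqref{right}.

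Now let $\nu,\nu'$ be stationary fronts with the same mean speed, with conditional measures $\nu_\om,\nu'_\om$. The measure $\PP(d\om)\nu_\om(dU)\nu'_\om(dV)$ is a stationary pair. So $\nu_\om=\nu'_\om$ is a point mass at some $U^\om$, and for each $t$ we have $S_t(\om,U^\om)=(\theta_t\om,U^{\theta_t\om})$ almost surely. By Fubini's theorem, for a.e.\ $\om$ there is a front $W$, necessarily unique, with $S_t(\om,W)=(\theta_t\om,U^{\theta_t\om})$ for Lebesgue a.e.\ $t$. The set of these $\om$ is invariant, and after replacing $U^\om$ by $W$ the identity holds on it for all $t$. Then $\Phi(\cdot,\om)=U^\om(0,\cdot)$ is a random traveling wave.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The law of a random traveling wave is a stationary front, so Proposition \ref{uniq} applies.
\end{proof}

\section{Take-over property and convergence to the minimal wave}

We define $c^*$ by superadditivity. We then show that time averages of solutions converge to a stationary front of that speed.

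Let $u^0$ be the solution with initial function $\phi=\frac12e_11_{\{x\le0\}}$. For $t\ge T_0$ define $N_t(\om)$ by $u^0_1(t,N_t)=\frac12$. Since $u^0(t,\cdot)\ge\phi(\cdot-N_t)$,
$$N_{t+s}(\om)\ge N_t(\om)+N_s(\theta_t\om),\qquad t,s\ge T_0 .$$
Lemma \ref{grow} and the bound $u^0\le e^{Ct-x}\one$ give $|N_t|\le Ct$. By Kingman's theorem $N_t/t$ converges almost surely along multiples of $T_0$, and hence along all $t$ by superadditivity. The limit at $\om$ is at least the limit at $\theta_s\om$ for $s\ge T_0$. So it is invariant, and almost surely equal to a constant $c^*$.

Every $(\om,U)\in\mathcal F$ satisfies $U(0,\cdot)\ge\phi$, so $X_U(t)\ge N_t$. Thus, for every stationary front,
\begin{equation}\label{lower}
\lim_{t\to\infty}X_U(t)/t\ge c^*\quad\text{almost surely.}
\end{equation}

Let $v:\R^2\to[0,1]^m$ be Lipschitz and nonincreasing in $x$, and put $X(t)=\sup\{x:v_1(t,x)>\frac12\}$. We call $v$ an {\it approximate front} for $\om$ if $X(t)$ is finite for large $t$ and the following hold.
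\begin{itemize}
\item[(a)] $X(t+s)\ge X(t)-C'$ for large $t$ and $T_0\le s\le2T_0$, with some constant $C'$.
\item[(b)] $\limsup_{t\to\infty}X(t)/t\le c^*$.
\item[(c)] If $(\om',W)$ is a limit point of $P_t=(\theta_t\om,v(t+\cdot,X(t)+\cdot))$ as $t\to\infty$, then $W$ solves \eqref{main} for $\om'$.
\end{itemize}

\begin{lem}\label{kb}
Suppose that the orbit of $\om$ equidistributes for $\PP$, and let $v$ be an approximate front for $\om$. Then every limit point $\nu$ of $\nu_T=\frac1T\int^T\delta_{P_t}\,dt$ is a stationary front of mean speed $c^*$.
\end{lem}

\begin{proof}
The points $P_t$ lie in the compact space of pairs $(\om',W)$ in which $W$ is nonincreasing in $x$ and has the Lipschitz bound of $v$. The measure $\nu$ has marginal $\PP$. It is carried by entire solutions with $W_1(0,0)=\frac12$. Put
$$\xi_s(W)=\sup\{x:W_1(s,x)>\tfrac12\},\qquad\bar\xi_s(W)=\inf\{x:W_1(s,x)<\tfrac12\}.$$
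Both $\xi_s$ and $-\bar\xi_{-s}$ are lower semicontinuous. At $P_t$ they are at most $X(t+s)-X(t)$ and $X(t)-X(t-s)$, respectively. For $s=nT_0$ these increments are at least $-nC'$, and by (b) their time averages have upper limit at most $sc^*$. Hence
\begin{equation}\label{fatou}
\int\max\{\xi_s,-nC'\}\,d\nu\le sc^*,\qquad\int\max\{-\bar\xi_{-s},-nC'\}\,d\nu\le sc^* .
\end{equation}
So, $\nu$-almost surely, $W_1(nT_0,\infty)\le\frac12\le W_1(-nT_0,-\infty)$ for all $n\ge1$. The limits $W(\cdot,\pm\infty)$ are spatially constant solutions. By {\bf (H2)} they are $0$ and $\one$, respectively. Thus $\nu(\mathcal F)=1$.

A front is strictly decreasing, so $\xi_s=\bar\xi_s$ there, and $\xi_s$ is continuous at each point of $\mathcal F$. The same is true of $S_s$, extended by recentering at $\xi_s$. Since $S_sP_t=P_{t+s}$, the measure $\nu$ is invariant. By \eqref{fatou} with $n=1$, the mean of $\lim X_W(t)/t$ is at most $c^*$. By \eqref{lower}, this limit equals $c^*$ almost surely.
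\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
For a.e.\ $\om$, the function $u^0(\max\{t,1\},x)$ is an approximate front. Lemma \ref{kb} gives a stationary front $\nu^*$ of mean speed $c^*$. By Proposition \ref{uniq} it is the law of a random traveling wave $\Phi^*$. Smaller speeds are excluded by \eqref{lower}.
\end{proof}

\begin{lem}\label{cv}
For a.e.\ $\om$, every approximate front $v$ for $\om$ satisfies $X(t)/t\to c^*$, and \eqref{conv} holds with $v$ in place of $u$.
\end{lem}

\begin{proof}
By Lemma \ref{kb} and Proposition \ref{uniq}, $\nu_T\to\nu^*$. Lower semicontinuity and (a) give
$$c^*T_0=\int\xi_{T_0}\,d\nu^*\le\liminf_{T\to\infty}\frac1T\int_T^{T+T_0}X\le T_0\liminf_{T\to\infty}\frac{X(T+2T_0)}T .$$
Together with (b), this proves the first claim.

For rational $y$, choose continuous functions $g_k$ on $\Omega$ converging to $\Phi^*(y,\cdot)$ in $L^1(\PP)$. The time average of $|v(t,X(t)+y)-g_k(\theta_t\om)|$ tends to $\|\Phi^*(y,\cdot)-g_k\|_{L^1}$, because $\nu_T\to\nu^*$. By Birkhoff's theorem, so does the time average of $|\Phi^*(y,\theta_t\om)-g_k(\theta_t\om)|$. Hence $|v(t,X(t)+y)-\Phi^*(y,\theta_t\om)|$ has time average $0$.

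Both profiles are uniformly Lipschitz, so the same holds for the supremum over $|y|\le n$. By monotonicity, the region $|y|>n$ contributes at most $\int(|\one-\Phi^*(-n,\cdot)|+|\Phi^*(n,\cdot)|)\,d\PP$, which tends to $0$ as $n\to\infty$. We have discarded countably many null sets, none depending on $v$.
\end{proof}

We recall the reflection principle \cite{Jo}. If a solution of \eqref{mainN} vanishes initially on a half-space, then on that half-space it stays below its mirror image, by comparison. In particular it is nonincreasing there along the inner normal.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $U$ be the front given by $\Phi^*$. Let $\Omega_0$ be a set of full measure on which $X_U(t)/t\to c^*$ and Lemmas \ref{fm} and \ref{cv} hold.

(i) A sufficiently far left translate of $u_0$ satisfies the hypothesis of Lemma \ref{fm} with $\ep=1/K$. With \eqref{width}, this gives the limit for $x\ge(c^*+\ep)t$. If $u_0$ is nonincreasing, it follows that $u(\max\{t,1\},x)$ is an approximate front, property (a) coming from Lemma \ref{grow}. Then $X(t)/t\to c^*$ by Lemma \ref{cv}, and Lemma \ref{grow} gives the limit for $x\le(c^*-\ep)t$. A general front-like function lies above a nonincreasing one.

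(ii) For nonincreasing $u_0$ this is Lemma \ref{cv}. Suppose that $c^*>0$ and that $u_0=0$ on $[\rho,\infty)$. By reflection and (i), $v=u(\max\{t,1\},\max\{x,\rho\})$ is an approximate front, and $\sup_x|u-v|\to0$. Lemma \ref{cv} applies again.
\end{proof}

From now on, $z_\la(t)$ denotes the positive entire solution of \eqref{lin} with $|z_\la(0)|=1$. By Lemma \ref{ode}, $z_\la(t)/|z_\la(t)|$ is a function of $\theta_t\om$. Almost surely $t^{-1}\ln|z_\la(t)|\to\Lambda(\la)$ as $t\to\pm\infty$. We shrink $\Omega_0$ so that this holds on it for $\la=0$.

\begin{proof}[Proof of Theorem \ref{T4}]
Let $u(0,\cdot)$ be supported in $B_\rho$. Comparison with planar solutions and Theorem \ref{T3}(i) give the limit for $|x|\ge(c^*+\ep)t$. By reflection, $\partial_nu\le0$ where $x\cdot n\ge\rho$, for each unit vector $n$. Reflection in the bisector of $x$ and $y$ also gives $u(t,y)\ge u(t,x)$ when $|x|\ge|y|+2\rho$.

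Fix $e$ and put $v(t,r)=u(\max\{t,1\},\max\{r,\rho\}e)$. This function is nonincreasing in $r$. We have $X(t,e)\to\infty$ by hypothesis, and $u_1(t,\cdot)\ge\frac12$ on the ball of radius $X(t,e)-2\rho$. So (a) follows from Lemma \ref{grow}, and (b) has been proved. Any limit of $u(t+\cdot,X(t,e)e+\cdot)$ is nonincreasing in all directions $n$ with $n\cdot e>0$. It therefore depends on $x$ only through $x\cdot e$, which gives (c). Lemmas \ref{cv} and \ref{grow} yield the remaining limits.

It remains to show that $u\to\one$ if {\bf (H4)} holds and $u\not\equiv0$. Let $\varphi$ be the principal Dirichlet eigenfunction of $B_L$, with $\varphi(0)=1$, extended by zero. For a vector $\sigma$, the function $\psi=\varphi^2(x-(t-1)\sigma)$ satisfies
$$\psi_t-d_i\Delta\psi\le C(|\sigma|^2+L^{-2})\psi .$$
Put $g(t)=\ln|z_0(t)|-\Lambda(0)t/2$. For $L$ large, $\ep$ and $\sigma_0$ small, and $|\sigma|\le\sigma_0$, the function
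$$\ep\exp\Big(g(t)-\max_{[1,t]}g\Big)\,\psi\,\frac{z_0(t)}{|z_0(t)|}$$
is a subsolution for $t\ge1$ and lies below $u$ at $t=1$. So $u(t,\cdot)\ge(\ep/C)\one$ on $B_{\sigma_0(t-1)}$ whenever $g(t)=\max_{[1,t]}g$. Since $g(t)/t\to\Lambda(0)/2>0$, there is such a time in $[t-o(t),t]$. Iterating Lemma \ref{grow} from that time shows that $u\to\one$ uniformly on $B_{\sigma_0t/2}$.
\end{proof}

\section{Random traveling waves of larger speed}

In this last section {\bf (H4)} is assumed. We write $U$ for the front given by $\Phi^*$, and $X=X_U$. The function $\Lambda$ is continuous and $\Lambda(\la)\ge\Lambda(0)+\la^2\min d_i$, so $\inf_{\la>0}\Lambda(\la)/\la>0$.

\begin{lem}\label{clin}
$c^*\ge\inf_{\la>0}\Lambda(\la)/\la$.
\end{lem}

\begin{proof}
Otherwise there is $c'>c^*$ with $\Lambda(\la)>c'\la$ on $[0,C_0]$. Let $\zeta_\la$ solve \eqref{lin} with $\zeta_\la(0)=\one$, and put
$$\rho_T(\om)=\min_{i,\ 0\le\la\le C_0}\big(\ln\zeta_{\la,i}(T)-c'\la T\big).$$
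The functions $T^{-1}\ln\zeta_{\la,i}(T)$ are uniformly bounded and uniformly Lipschitz in $\la\in[0,C_0]$, and they converge to $\Lambda(\la)$. So we can fix $T$ with $\int\rho_T\,d\PP>1$.

Take a smooth $g$ with $g=0$ on $(-\infty,0]$, $0\le g'\le C_0$, and $g'=C_0$ on $[1,\infty)$. Let $\varphi(x)=e^{-Lg(x/L)}$. The ratio $\varphi(x+y)/\varphi(x)$ is at most $e^{C_0|y|}$. For large $L$ and bounded $y$ it is close to $e^{-g'(x/L)y}$, uniformly in $x$. Hence there are $L$ and $\ep_0>0$ such that, for $0<\ep\le\ep_0$, the solution with initial function $\ep\varphi\one$ is at least $\ep e^{\rho_T-1}\varphi(\cdot-c'T)\one$ at time $T$. Here the nonlinear error is $O(\ep^2\varphi)$.

Let $a_n$ be the largest number with $U(nT,c'nT+\cdot)\ge a_n\varphi\one$. By Lemma \ref{grad}, $a_0>0$, and we have shown that
$$a_{n+1}\ge\min\{a_n,\ep_0\}\,e^{\rho_T(\theta_{nT}\om)-1}.$$
By Birkhoff's theorem, with positive probability $a_n\ge\ep_0$ infinitely often. But $U(t,c't)\to0$ by \eqref{width}, a contradiction.
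\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Let $c>c^*$. By Lemma \ref{clin} and {\bf (H4)}, the open set $\{\la>0:\Lambda(\la)<c\la\}$ is nonempty and bounded away from $0$. Let $\la$ be the left end of one of its components, so that $\Lambda(\la)=c\la$. Put $\la_0=\Lambda(0)/(4(c^*+1))$. Choose $\la'$ in that component with $\la'-\la\le\min\{\la,\la_0\}$, and put $2\mu=c\la'-\Lambda(\la')>0$.

\smallskip\noindent{\it Step 1: slowly varying frames.}
Consider the four additive cocycles
$$X,\qquad\ln|z_0|,\qquad a=\la^{-1}\ln|z_\la|,\qquad b=\la'^{-1}\ln|z_{\la'}| .$$
Let $\eta>0$. If $g$ is one of them and $\bar g$ is its mean slope, set
$$\tilde g(t)=\sup_s\big(g(s)+\bar g(t-s)-\eta|t-s|\big).$$
Then $|\tilde g'-\bar g|\le\eta$. The difference $\tilde g(t)-g(t)$ is a nonnegative function of $\theta_t\om$, and it is $o(|t|)$. Therefore
$$K(t)=1+\sup_s\Big(\sum_g(\tilde g-g)(s)-\eta|t-s|\Big)$$
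is a finite function of $\theta_t\om$, with $|K'|\le\eta$ and $0\le\tilde g-g\le K$. The number $\eta\le\min\{1,\Lambda(0)/8\}$ is chosen last. All other constants below are deterministic and independent of it.

We claim that, for all $t$ and $y$,
\begin{equation}\label{tail}
|U(t,\tilde X(t)+y)|\le Ce^{K(t)-\la_0y},\qquad -U_x(t,\tilde X(t)+y)\ge e^{-C(K(t)+|y|)}\one .
\end{equation}
Let $\delta_0$ be a small constant, and let $x=\tilde X(t)+C+(c^*+1)s$ with $s\ge0$. By \eqref{width}, $|U(r,x)|\le\delta_0$ for $t\le r\le t+s$. Lemma \ref{loc}, with $v=U$ and $z=z_0$, then gives
$$|U(t,x)|\le Ce^{\Lambda(0)s/2}\frac{|z_0(t)|}{|z_0(t+s)|}\le Ce^{K(t)-\Lambda(0)s/4}.$$
This is the first bound. It shows that $U_1$ drops by at least $\frac14$ on $[\tilde X-K,\tilde X+CK]$, and the second bound follows from Lemma \ref{grad}.

From now on $y=x-\tilde a(t)$. Define
$$E=e^{-\la x}z_\la(t),\qquad F=e^{-\la'(y+\tilde b(t))}z_{\la'}(t).$$
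These are balanced functions of $y$ and $\theta_t\om$, with $E_i=e^{-\la y+O(K)}$ and $F_i=e^{-\la'y+O(K)}$. Let $\mathcal L=\partial_t-D\partial_x^2-f_u(\theta_t\om,0)$. For a given $p$ and small $\eta$,
\begin{equation}\label{EF}
\mathcal LE=0,\qquad\mathcal L(e^{pK}F)=\big(\la'(\tilde a'-\tilde b')+pK'\big)e^{pK}F\ge\mu e^{pK}F .
\end{equation}

\smallskip\noindent{\it Step 2: a subsolution.}
Fix a small $\delta>0$. Let $\underline u=(E-e^{pK}F)_+$, taken componentwise. It is positive for large $y$. Where $\underline u\ne0$ we have $(\la'-\la)y\ge(p-C)K$. Since $\la'\le2\la$, for large $p$ this implies $|E|\le\delta$ and $C|E|^2\le\mu e^{pK}F_i$ there. By \eqref{EF} and cooperativity, $\underline u$ is a subsolution of \eqref{main}. It satisfies $\underline u\le\min\{E,\delta\one\}$.

\smallskip\noindent{\it Step 3: a supersolution.}
For a large constant $n$, let $\tilde U(t,x)=U(t,\tilde X(t)+y-nK(t))$. For small $\eta$,
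$$\tilde U_t-D\tilde U_{xx}-f(\theta_t\om,\tilde U)=-(\tilde a'+nK'-\tilde X')\tilde U_x\ge-\tfrac12(c-c^*)\tilde U_x .$$
By \eqref{tail} there is $n_0$, independent of $n$, such that $|\tilde U|\le\delta e^{-\la_0(y-Y)}$ with $Y=(n+n_0)K$. Put $P=E+e^{p'K}F$, where $p'=(\la'-\la)(n+n_0)+C$. For $y\ge Y$ we then have
$$|P|\le Ce^{(\la'-\la)(y-Y)}e^{p'K}F_i,\qquad|P|\le e^{(C-\la n)K}e^{-\la(y-Y)},$$
with $C$ independent of $n$. Take a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and let $\bar u=\tilde U+\chi(y-Y)P$. Then
\begin{align*}
\bar u_t-D\bar u_{xx}-f(\theta_t\om,\bar u)\ge{}&\chi\Big(\mu e^{p'K}F-C(|\tilde U|+|P|)|P|\one\Big)\\
&-\tfrac12(c-c^*)\tilde U_x-C|P|1_{\{Y\le y\le Y+1\}}\one .
\end{align*}
For large $n$ and $y\ge Y$ we have $|\tilde U|+|P|\le2\delta e^{-(\la'-\la)(y-Y)}$. So the first line is nonnegative if $\delta$ is small. On $(n-1)K\le y\le Y+1$, \eqref{tail} and Lemma \ref{grad} bound $-\tilde U_x$ and $\tilde U$ below by $e^{-CK}\one$, with $C$ independent of $n$. So the second line is nonnegative for large $n$, and $\bar u$ is a supersolution.

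We also have $\bar u\ge\min\{E,\delta\one\}$. This is clear for $y\ge Y+1$. For $(n-1)K\le y\le Y+1$ and large $n$, we have $\tilde U\ge e^{-CK}\one\ge E$. For $y\le(n-1)K$, we have $\tilde U_1\ge\frac12$ and $\tilde U$ is balanced.

\smallskip\noindent{\it Step 4: the wave.}
Let $W^s$ be the solution that equals $\sup_{r\ge0}\underline u(s,\cdot+r)$ at time $s$. It is nonincreasing in $x$ and lies between $\underline u$ and $\bar u$. It increases as $s\downarrow-\infty$, and its limit $W$ is an entire solution. The profile $W(t,\tilde a(t)+\cdot)$ is a measurable function of $\theta_t\om$.

The bound $W\le\bar u$ gives $W(t,\infty)=0$. The limit $W(t,-\infty)$ is a positive, stationary, spatially constant solution. By Poincar\'e recurrence and {\bf (H2)}, it equals $\one$. Thus $W$ defines a random traveling wave. Since $X_W-\tilde a$ is stationary, $X_W(t)/t\to c$ in probability. The limit also exists almost surely, so the mean speed is $c$. Uniqueness is Theorem \ref{T1}.
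\end{proof}

\end{document}
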